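\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\MM{\mathcal{M}}
\def\supp{\mathrm{supp}}
\def\dimM{\overline{\dim}_M}

\begin{document}

\title[Fourier Dimension of Products]{Fourier Dimension of Products: A Short Proof of a Theorem of Hambrook and Taylor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hambrook and Taylor:
Given $\alpha \in [0,1]$ and a non-empty compact $R \subseteq (0,\infty)$,
some compact $Y \subseteq [1,2]$ has Fourier, Hausdorff, and upper Minkowski dimension $\alpha$
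and satisfies $\dim_F(RY) \geq \min\{1,\dim_F(R)+\alpha\}$.
Our $Y$ is a binary Cantor set whose intervals are placed at random according to a smooth density.
At each frequency we use the randomness of just one generation of intervals.
The relevant Fourier transform is then an average of independent random variables,
and Hoeffding's inequality applies to it directly.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the sets
\[
RY = \{ry : r \in R,\ y \in Y\}
\quad \text{and} \quad
RY+Z = \{x+z : x \in RY,\ z \in Z\},
\]
for non-empty compact $R \subseteq (0,\infty)$ and $Y,Z \subseteq \RR^d$.

If $Y$ is the unit sphere, $RY+Z$ is a union of spheres,
and such unions were studied by Wolff \cite{wolff} and Oberlin \cite{oberlin}, among others.
Hambrook and Taylor \cite{HT} took up the case of a general $Y$.
They bounded the size of $RY+Z$ from below using the Fourier dimension of $RY$,
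and they constructed fractal sets $Y$ for which that dimension is large.
Our purpose is to simplify their construction and its analysis.

We write $\mathcal{L}_d$ for Lebesgue measure on $\RR^d$, and $\dim_H$, $\dim_F$, $\dimM$
for Hausdorff, Fourier, and upper Minkowski dimension (see Section \ref{dimensions}).
We write $a \lesssim b$ when $a/b$ is bounded above by a constant.
Results of \cite{HT} are numbered as in its arXiv version.

\subsection{Main Results}

The two theorems below are Theorems 1.1 and 1.6 of \cite{HT}.
The first is elementary, and it explains the interest in $\dim_F(RY)$.

\begin{theorem}[Hambrook, Taylor]\label{sums}
For non-empty compact $R \subseteq (0,\infty)$ and $Y,Z \subseteq \RR^d$, put
\[
\delta = \max\{\dim_F(RY)+\dim_H(Z),\ \dim_H(RY)+\dim_F(Z)\}.
\]
\begin{enumerate}[(a)]
\item When $\delta > d$, we have $\mathcal{L}_d(RY+Z)>0$.
\item When $\delta \leq d$, we have $\dim_H(RY+Z) \geq \delta$.
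\end{enumerate}
\end{theorem}

The second is the principal result of \cite{HT}, and it is the one for which we give a new proof.

\begin{theorem}[Hambrook, Taylor]\label{products}
Suppose $0 \leq \alpha \leq 1$ and $R \subseteq (0,\infty)$ is non-empty and compact.
Then some compact $Y \subseteq [1,2]$ satisfies
$\dim_F(Y)=\dim_H(Y)=\dimM(Y)=\alpha$ and
\[
\dim_F(RY) \geq \min\{1,\dim_F(R)+\dim_F(Y)\}.
\]
\end{theorem}

For completeness, Section \ref{sums proof} recalls the argument of \cite{HT} for Theorem \ref{sums}.
Section \ref{products proof}, which is independent of it, proves Theorem \ref{products}
together with its version for Ahlfors regular measures \cite[Theorem 4.1]{HT}.
We will multiply measures as in \cite{HT}.

\begin{definition}
For finite Borel measures $\mu$ and $\nu$ on $\RR$, let $\mu \cdot \nu$ be the image of
$\mu \times \nu$ under $(y,r) \mapsto ry$. Thus
\begin{equation}\label{product formula}
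\widehat{\mu \cdot \nu}(\xi) = \int \widehat{\nu}(\xi y) \, d\mu(y) = \int \widehat{\mu}(\xi r) \, d\nu(r).
\end{equation}
\end{definition}

\subsection{Dimensions}\label{dimensions}

Everything in this subsection is textbook material; see \cite{Mat95} and \cite[Chapters 2 and 3]{Mat15}.
For $A \subseteq \RR^d$, the class $\MM(A)$ consists of the finite non-zero Borel measures
whose support is a compact subset of $A$.
We use the normalization $\widehat{\mu}(\xi)=\int e^{-2\pi i \xi \cdot x} \, d\mu(x)$ and set
\[
\dim_F(\mu) = \sup\{ s \in [0,d] : |\widehat{\mu}(\xi)| \lesssim |\xi|^{-s/2} \},
\qquad
\dim_F(A) = \sup_{\mu \in \MM(A)} \dim_F(\mu).
\]
Let $A$ be non-empty and compact.
If $N(A,\epsilon)$ is the least number of balls of radius $\epsilon$ that cover $A$, then
$\dimM(A) = \limsup_{\epsilon \to 0} \log N(A,\epsilon)/\log(1/\epsilon)$.
For $0<s<d$, the energy $I_s(\mu)=\iint |x-y|^{-s} \, d\mu(x) \, d\mu(y)$
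is a constant multiple of $\int |\widehat{\mu}(\xi)|^2 |\xi|^{s-d} \, d\xi$.
It is finite for some $\mu \in \MM(A)$ if $s<\dim_H(A)$, and for no such $\mu$ if $s>\dim_H(A)$.
Finally,
\begin{equation}\label{chain}
\dim_F(A) \leq \dim_H(A) \leq \dimM(A).
\end{equation}

\subsection{Discussion of Theorem \ref{products}}

The only earlier proof of Theorem \ref{products} that we know is the one in \cite{HT},
which adapts a random Cantor construction of {\L}aba and Pramanik \cite{LP}
(see \cite{SS} for a general treatment of such constructions).
Given $\nu \in \MM(R)$, it produces a measure $\mu$ as a weak limit of densities $\mu_j$.
Hoeffding's inequality controls each increment
$\widehat{\mu_{j+1} \cdot \nu}-\widehat{\mu_j \cdot \nu}$, and the increments are summed over all generations $j$.
For this sum to be small enough, each term must carry both the decay of $\widehat{\nu}$
and a gain from oscillation on the intervals of generation $j+1$.
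That calls for an auxiliary majorant of $\widehat{\nu}$ and a separate decay estimate for $r^{-1} d\nu(r)$.
A lemma of Kahane then passes from a lattice of frequencies to the whole line.

None of these steps is needed here.
We define $\mu$ by an explicit series and estimate $\widehat{\mu \cdot \nu}(\xi)$ itself,
after fixing the random variables of all generations but one.
The decay of $\widehat{\nu}$ enters only as a pointwise bound on the terms of an average.
Our decay estimate loses a factor $|\xi|^{\epsilon}$ where the corresponding estimate in \cite{HT} loses a logarithm,
which makes no difference to any of the dimensions.

The random set we use is not new.
It is a self-similar set with an independent random translation at each node of the coding tree,
a model studied by Jordan, Pollicott, and Simon \cite{JPS}.
B\'ar\'any and R\'ams \cite{BR} used translations with rapidly decaying Fourier transform
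in this model to obtain H\"older densities.
Salem sets, meaning sets with $\dim_F=\dim_H$, were obtained from random perturbations of Cantor sets by
Bluhm \cite{bluhm96,bluhm99} and Ekstr\"om \cite{ekstrom}.
Those arguments estimate high moments of $\widehat{\mu}(\xi)$, in the tradition of Salem \cite{salem} and Kahane \cite{kahane}.
The use of Hoeffding's inequality comes from \cite{HT},
and applying the Borel--Cantelli lemma along a discrete set of frequencies is standard.
Our contribution is the one-generation argument of Lemma \ref{one frequency},
which handles $\mu \cdot \nu$ with no more effort than $\mu$.

\section{Proof of Theorem \ref{sums}}\label{sums proof}

Label the sets $RY$ and $Z$ as $A$ and $B$ in such a way that $\delta=\dim_F(A)+\dim_H(B)$.
If one of these two terms vanishes, then $\delta \leq d$,
and (b) holds because $A+B$ contains translates of $A$ and of $B$.
Otherwise, let $0<s<\delta$ with $s \leq d$, and write $s=a+b$ with $0<a<\dim_F(A)$ and $0<b<\dim_H(B)$.
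Take $\mu \in \MM(A)$ with $|\widehat{\mu}(\xi)|^2 \lesssim |\xi|^{-a}$ and $\nu \in \MM(B)$ with $I_b(\nu)<\infty$.
The measure $\mu * \nu \in \MM(A+B)$ satisfies
\[
\int |\widehat{\mu * \nu}(\xi)|^2 |\xi|^{s-d} \, d\xi
\lesssim \int |\widehat{\nu}(\xi)|^2 |\xi|^{b-d} \, d\xi < \infty.
\]
For (a), take $s=d$; by Plancherel's theorem, $\mu * \nu$ has an $L^2$ density, so $\mathcal{L}_d(A+B)>0$.
For (b), the display gives $\dim_H(A+B) \geq s$, and we let $s$ increase to $\delta$. \qed

\section{Proof of Theorem \ref{products}}\label{products proof}

We will prove the following statement about measures.

\begin{theorem}\label{measures}
For each $\alpha \in [0,1]$ there is a random Borel probability measure $\mu$,
with support $Y \subseteq [1,2]$, that has the following properties.
\begin{enumerate}[(a)]
\item For every outcome, $\dimM(Y) \leq \alpha$.
\item For every outcome, $\frac12 r^{\alpha} \leq \mu(B(x,r)) \leq 6r^{\alpha}$ whenever $x \in Y$ and $0<r \leq 1$.
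\item For each fixed $\nu \in \MM((0,\infty))$, almost surely
\[
\dim_F(\mu \cdot \nu) \geq \min\{1,\alpha+\dim_F(\nu)\}.
\]
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{products}, take $\nu_1,\nu_2,\ldots \in \MM(R)$ with $\dim_F(\nu_i) \to \dim_F(R)$.
Choose an outcome for which the inequality in (c) holds for every $\nu_i$ and for the point mass $\delta_1$.
As $\mu \cdot \delta_1=\mu$, we get $\dim_F(\mu) \geq \alpha$. So (a) and \eqref{chain} force
\[
\dim_F(\mu)=\dim_F(Y)=\dim_H(Y)=\dimM(Y)=\alpha.
\]
As $\mu \cdot \nu_i \in \MM(RY)$, letting $i \to \infty$ gives
$\dim_F(RY) \geq \min\{1,\alpha+\dim_F(R)\}$.
This is Theorem \ref{products}. Keeping part (b) and using a single $\nu$, we also get \cite[Theorem 4.1]{HT}.

The endpoint cases of Theorem \ref{measures} need no randomness.
For $\alpha=0$, take $\mu=\delta_1$.
For $\alpha=1$, take Lebesgue measure on $[1,2]$;
then $|\widehat{\mu}(\xi)| \leq |\xi|^{-1}$, and \eqref{product formula} gives
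$|\widehat{\mu \cdot \nu}(\xi)| \leq |\xi|^{-1} \int r^{-1} \, d\nu(r)$.
From now on, $0<\alpha<1$.

\subsection{Proof of Theorem \ref{measures}: Construction}

Put $\rho=2^{-1/\alpha}<\frac12$, and fix a $C^{\infty}$ probability density $\phi$ supported in $[0,\frac12-\rho]$.
Let $U_w \in [0,\frac12-\rho]$ be independent random variables with density $\phi$,
one for each non-empty finite binary word $w$.
For an infinite binary sequence $\omega=\omega_1\omega_2\cdots$, set
\begin{equation}\label{series}
y(\omega) = 1+\sum_{j=1}^{\infty} \rho^{j-1}\left( \frac{\omega_j}{2}+U_{\omega_1 \cdots \omega_j} \right).
\end{equation}
Let $m$ be the fair coin-tossing measure on the space of sequences.
Define $Y$ to be the range of $y$, and $\mu$ to be the image of $m$ under $y$.
Since $y$ is continuous, $Y$ is compact.

For a word $w$ of length $|w|=n$, let $[w]$ be the set of sequences that begin with $w$, so that $m([w])=2^{-n}$.
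The terms of \eqref{series} with $j \leq n$ are constant on $[w]$,
and the remaining terms add up to a number in $[0,\rho^n]$.
Hence $y$ maps $[w]$ into the closed interval $J_w$ of length $\rho^n$ that starts at the $n$-th partial sum.
The empty word gives $[1,2]$, and $J_{w0}$ and $J_{w1}$ lie in the left and right halves of $J_w$.
In particular, the intervals of any one generation have disjoint interiors.

\begin{lemma}
The support of $\mu$ is $Y$, and parts (a) and (b) of Theorem \ref{measures} hold.
\end{lemma}

\begin{proof}
For every $n$, the set $Y$ is covered by $2^n=\rho^{-n\alpha}$ intervals of length $\rho^n$. This gives (a).
For (b), choose $n \geq 1$ with $\rho^n<r \leq \rho^{n-1}$, that is, $2^{-n}<r^{\alpha} \leq 2^{1-n}$.
If $x=y(\omega)$, the open ball $B(x,r)$ contains $J_{\omega_1 \cdots \omega_n}$
and meets at most three intervals of generation $n-1$.
Thus $2^{-n} \leq \mu(B(x,r)) \leq 3 \cdot 2^{1-n}$, which gives (b).
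The lower bound also shows that $\supp(\mu)=Y$.
\end{proof}

\subsection{Proof of Theorem \ref{measures}: Fourier Decay}

Here is the idea. Given a frequency $\xi$, we look at a generation of intervals slightly longer than $1/\xi$.
There are nearly $\xi^{\alpha}$ of them, and they move independently.
Each moves over many wavelengths, so its contribution to $\widehat{\mu \cdot \nu}(\xi)$ has negligible mean.
Square root cancellation then improves the decay of $\widehat{\nu}$ by a factor of nearly $\xi^{-\alpha/2}$.

We use Hoeffding's inequality \cite[Theorem 2]{hoeffding}.
Applied to real and imaginary parts, it reads as follows.

\begin{lemma}[Hoeffding]\label{hoeffding}
If $X_1,\ldots,X_N$ are independent complex random variables with $|X_i| \leq c$, where $c>0$, then for every $t>0$,
\[
\PP\left( \left| \frac1N \sum_{i=1}^{N} (X_i-\EE X_i) \right| \geq \frac{ct}{\sqrt{N}} \right) \leq 4\exp(-t^2/4).
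\]
\end{lemma}

Fix $\nu \in \MM((0,\infty))$ and $0<\epsilon<1$.
Fix $\beta \geq 0$ and $C>0$ such that $|\widehat{\nu}(\xi)| \leq C|\xi|^{-\beta/2}$ for all $\xi \neq 0$.
Write $F=\widehat{\mu \cdot \nu}$.

\begin{lemma}\label{one frequency}
There is a constant $K$ such that, for every $\xi \geq 1$,
\[
\PP\left( |F(\xi)|>K\xi^{-(\alpha+\beta)/2+\epsilon} \right) \leq 4\exp(-\xi^{\epsilon}/4).
\]
\end{lemma}

\begin{proof}
Choose $n \geq 1$ with $\rho^n<\xi^{\epsilon-1} \leq \rho^{n-1}$. Then
\begin{equation}\label{scale}
\rho^{n-1}\xi \geq \xi^{\epsilon}
\qquad \text{and} \qquad
2^{-n}=\rho^{n\alpha} \leq \xi^{-\alpha+\epsilon}.
\end{equation}
Fix the values of all $U_v$ with $|v| \neq n$.
By Fubini's theorem, it is enough to prove the bound over the remaining variables,
with $K$ independent of the fixed values.
By \eqref{product formula},
\[
F(\xi)=2^{-n}\sum_{|w|=n} X_w,
\qquad \text{where} \quad
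X_w=2^n \int_{[w]} \widehat{\nu}(\xi y(\omega)) \, dm(\omega).
\]
For $\omega \in [w]$, formula \eqref{series} reads $y(\omega)=z(\omega)+\rho^{n-1}U_w$,
where $z(\omega)$ involves only the fixed values.
So $X_w$ is a function of $U_w$ alone, and the $X_w$ are independent.
Since $y(\omega) \geq 1$, we have $|X_w| \leq C\xi^{-\beta/2}$.

Next we bound the means. For $\omega \in [w]$,
\[
\EE\, \widehat{\nu}(\xi y(\omega))
= \int e^{-2\pi i \xi r z(\omega)} \, \widehat{\phi}(\rho^{n-1}\xi r) \, d\nu(r).
\]
Here $r$ is bounded away from $0$, $\rho^{n-1}\xi \geq \xi^{\epsilon}$,
and $\widehat{\phi}$ decays faster than any power.
Therefore $|\EE X_w| \leq C'\xi^{-(\alpha+\beta)/2}$, with $C'$ depending only on $\phi,\nu,\alpha,\beta,\epsilon$.

Apply Lemma \ref{hoeffding} with $N=2^n$, $c=C\xi^{-\beta/2}$, and $t=\xi^{\epsilon/2}$.
Outside an event of probability at most $4\exp(-\xi^{\epsilon}/4)$, we obtain from \eqref{scale} that
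\[
|F(\xi)| \leq C'\xi^{-(\alpha+\beta)/2}+C\xi^{-\beta/2}\,\xi^{\epsilon/2}\,2^{-n/2}
\leq (C+C')\,\xi^{-(\alpha+\beta)/2+\epsilon}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}(c)]
The probabilities in Lemma \ref{one frequency} are summable over $\xi=\sqrt{k}$, $k=1,2,\ldots$.
By the Borel--Cantelli lemma, almost surely $|F(\xi)| \lesssim \xi^{-(\alpha+\beta)/2+\epsilon}$ at these points,
with a random constant.
The function $F$ is Lipschitz because $\mu \cdot \nu$ has compact support,
and for each $\xi \geq 1$ the interval $[\xi,\xi+1/\xi]$ contains some $\sqrt{k}$.
So, almost surely,
\[
|F(-\xi)|=|F(\xi)| \lesssim \xi^{-(\alpha+\beta)/2+\epsilon}+\xi^{-1}
\qquad \text{for all } \xi \geq 1.
\]
As $F$ is bounded, this gives $\dim_F(\mu \cdot \nu) \geq \min\{1,\alpha+\beta-2\epsilon\}$.
Now let $\epsilon \to 0$ and $\beta \to \dim_F(\nu)$ along sequences, taking $\beta=0$ if $\dim_F(\nu)=0$.
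\end{proof}

\begin{remark}
The law of $Y$ does not depend on $R$, but the exceptional null set may.
So, like the argument in \cite{HT}, ours gives one set $Y$ for any countable family of sets $R$.
It does not decide whether one $Y$ can serve for all $R$, as proposed in \cite[Conjecture 1.5]{HT}.
\end{remark}

\end{document}
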